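\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sech}{sech}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\title{Quasi-symmetry without Euclidean symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct analytic magnetic fields on solid tori in Euclidean space that are exactly quasi-symmetric, have nested flux surfaces round a non-degenerate magnetic axis, and admit no continuous Euclidean symmetry. Both quasi-axisymmetric and quasi-helical examples are obtained, from the third Painlev\'e equation. They are not magnetohydrostatic. We also give force-free examples, whose flux surfaces are not closed.
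\end{abstract}

\maketitle

\section{Introduction}

A magnetic field is quasi-symmetric if first-order guiding-centre motion in it has a continuous spatial symmetry, and so is integrable. The notion goes back to \cite{Bo}. It was separated from the assumption of magnetohydrostatic (MHS) force balance by \cite{BQ} and \cite{BKM}.

Axisymmetric fields are quasi-symmetric. The expansions of \cite{GB} led to the conjecture that there are no other MHS examples with bounded flux surfaces. Burby, Kallinikos and MacKay \cite{BKM} proved that any quasi-symmetry satisfies four of the six Killing equations. They asked whether it must satisfy all six, at least in Euclidean space or at least for MHS fields, or whether there are exceptions like Kovalevskaya's top. They also asked whether the question is local or global. In \cite{B+} the problem without force balance was reduced to an overdetermined system for the symmetry alone, and the existence of non-Killing solutions was left open.

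The closest constructions known to us relax the definition. For the weak quasi-symmetry of \cite{RHB} there are formal expansions to all orders about an axis \cite{RSB} and exact toroidal fields without rotational transform \cite{Sa}. Approximate quasi-symmetry has been obtained analytically \cite{CDG} and numerically \cite{LP}. Non-symmetric MHS fields with nested flux surfaces have recently been found \cite{GLT,La}, but exact quasi-symmetry is listed as open in \cite{La}. In the direction of rigidity, \cite{PS} proves axisymmetry of analytic isodynamic MHS fields in bounded domains, and \cite{DZW} finds obstructions to deforming a circular axis through quasi-axisymmetric MHS fields.

Here we show that the exceptions exist. We construct fields on solid tori in $\R^3$ with nested flux surfaces, a quasi-symmetry in the full sense of \cite{BKM}, and no continuous Euclidean symmetry (Theorem~\ref{thm:main}). They can be quasi-axisymmetric, with any number $N\ge2$ of field periods, or quasi-helical. For $N=2$ the aspect ratio can be arbitrarily close to~1.

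These fields are not MHS. A second construction (Theorem~\ref{thm:ff}) gives quasi-symmetric MHS fields with no continuous Euclidean symmetry, but their flux surfaces are not closed. So we do not settle the conjecture of \cite{GB}. We show that it becomes false if either force balance or the closedness of the flux surfaces is dropped.

One idea is borrowed from surface theory. Smyth \cite{Sm} found surfaces of constant mean curvature with an intrinsic rotational symmetry that is not induced by rigid motions; see also \cite{TPF}. We use the Gauss map of such a surface as the direction of the magnetic field. No result from that theory is needed in the proofs.

\section{Quasi-symmetry}

Let $g$ be the Euclidean metric on $\R^3$ and $\Omega$ its volume form. A magnetic field is a nowhere-zero vector field $B$ for which $\beta=i_B\Omega$ is closed. Write $b=B/|B|$. By Theorem 4.2 of \cite{BKM}, a vector field $u$ generates a symmetry of first-order guiding-centre motion for all values of the magnetic moment iff
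\begin{equation}
L_u|B|=0,\qquad L_u\beta=0,\qquad L_ub^\flat=0. \label{eq:qs}
\end{equation}
We take (\ref{eq:qs}) as the definition of a {\em quasi-symmetry}. It implies $L_u\Omega=0$, because $\beta\wedge b^\flat=|B|\Omega$, and hence $[u,B]=0$. The associated {\em flux function} $\psi$ is defined by $i_u\beta=d\psi$, or in vector calculus $B\times u=\nabla\psi$. The field $u$ is {\em Killing} if $L_ug=0$.

\begin{defn}
A {\em quasi-symmetric torus} is a solid torus $Q\subset\R^3$ with an analytic magnetic field $B$ and quasi-symmetry $u$, such that in some analytic coordinates
\[
(Z,\phi)\in D_c\times\R/T\Z,\qquad D_c=\{Z\in\C:|Z|\le c\},
\]
on $Q$ one has $u=\partial_\phi$ and $\psi=-\frac12|Z|^2$.
\end{defn}

Thus $u$ generates a circle action, the curve $Z=0$ is a non-degenerate magnetic axis, and the rest of $Q$, including its boundary, is filled by nested flux surfaces. If the other $u$-lines link the axis $n$ times, the torus has {\em type} $n:1$. It is {\em quasi-axisymmetric} if $n=0$ and {\em quasi-helical} otherwise. It has $N$ {\em field periods} if $Q$, $B$ and $u$ are invariant under a rotation through $2\pi/N$.

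\begin{defn}
A quasi-symmetric torus is {\em exotic} if $L_ug\ne0$ at every point and no non-zero Killing field commutes with $B$ on any non-empty open subset.
\end{defn}

\begin{thm}
\label{thm:main}
Exotic quasi-symmetric tori exist. More precisely:
\begin{enumerate}
\item[(i)] For every $N\ge2$ there is an analytic family $(Q_\varepsilon,B_\varepsilon,u_\varepsilon)$, $|\varepsilon|<\varepsilon_0$, of quasi-axisymmetric tori with $N$ field periods and rotational transform $\pm N/2$, which is axisymmetric for $\varepsilon=0$ and exotic for all $\varepsilon\ne0$.
\item[(ii)] For $N=2$, $Q_0$ can be any solid torus of revolution with circular cross-section.
\item[(iii)] For every sufficiently large $N$ there is an exotic quasi-helical torus with $N$ field periods and type $\pm N:1$.
\end{enumerate}
\end{thm}

Removing a neighbourhood of the axis gives non-Killing admissible symmetries on toroidal annuli, in the sense of \cite{B+}. The local construction occupies Sections~\ref{sec:imm} and~\ref{sec:field}, and the tori are closed up in Sections~\ref{sec:close}--\ref{sec:QH}.

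\section{An immersion from the sinh-Gordon equation}
\label{sec:imm}

Fix parameters $k>0$, $\tau<1$ and $|\varepsilon|<1$. Define functions $\sigma(t)$ and $a(t)$ by
\begin{align}
\ddot\sigma&=-k^2e^{2t}\left(e^{2\sigma}-\varepsilon^2e^{-2\sigma}\right), & \sigma(0)&=0, & \dot\sigma(0)&=\tau-1, \label{eq:sigma}\\
\dot\sigma\ddot a&=-2\ddot\sigma(\dot a+a), & a(0)&=0, & \dot a(0)&=1. \label{eq:a}
\end{align}
For $\varepsilon\ne0$, (\ref{eq:sigma}) is the radial sinh-Gordon equation, with radius $ke^t$. Equivalently, $e^\sigma$ satisfies a third Painlev\'e equation as a function of $ke^t$. Let $I$ be the largest open interval containing $0$ on which the solutions exist and
\begin{equation}
\dot\sigma<0,\qquad \ddot\sigma<0,\qquad \dot a>0,\qquad \dot a+a>0. \label{eq:signs}
\end{equation}
These inequalities hold at $t=0$. On any compact subinterval of $I$ they persist under small changes of the parameters.

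On $M=I\times\R\times\R$, with coordinates $(t,\phi,r)$, define the functions
\begin{equation}
w=w_1+iw_2=ke^{t+i\phi},\qquad \zeta=\zeta_1+i\zeta_2=w\,(r+ia),\qquad H_\pm=e^\sigma\pm\varepsilon e^{-\sigma},
\end{equation}
and the 1-forms
\begin{equation}
\alpha=\dot\sigma\,d\phi,\qquad \lambda=-\dot\sigma\,(dr+\dot a\,d\phi). \label{eq:lambda}
\end{equation}
Note that
\begin{equation}
dH_\pm=H_\mp\,d\sigma,\qquad |w|^2H_+H_-=-\ddot\sigma>0. \label{eq:H}
\end{equation}

\begin{lem}
The following identities hold on $M$:
\begin{align}
(d\sigma+i\alpha)\wedge dw&=0, & d\alpha&=-H_+H_-\,dw_1\wedge dw_2, \label{eq:A}\\
(d\sigma+i\alpha)\wedge d\zeta&=\lambda\wedge dw, & d\lambda&=H_+H_-\,(dw_1\wedge d\zeta_1+dw_2\wedge d\zeta_2), \label{eq:B}
\end{align}
\begin{equation}
H_+H_-\,d\zeta_1\wedge d\zeta_2\wedge\lambda=\dot\sigma\ddot\sigma\left(r^2+(\dot a+a)^2\right)dt\wedge d\phi\wedge dr. \label{eq:C}
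\end{equation}
\end{lem}

\begin{proof}
We have $dw=w(dt+i\,d\phi)$, so $d\sigma+i\alpha=\dot\sigma\,dw/w$ and $dw_1\wedge dw_2=|w|^2dt\wedge d\phi$. With (\ref{eq:H}) this gives (\ref{eq:A}).

Next, $d\zeta=w(\mu_1+i\mu_2)$, where
\begin{equation}
\mu_1=dr+r\,dt-a\,d\phi,\qquad \mu_2=(\dot a+a)\,dt+r\,d\phi. \label{eq:mu}
\end{equation}
This can be rearranged as
\begin{equation}
d\zeta=\big(r+i(\dot a+a)\big)\,dw-\frac{w}{\dot\sigma}\,\lambda. \label{eq:dzeta}
\end{equation}
Wedging on the left with $\dot\sigma\,dw/w$ gives the first identity of (\ref{eq:B}). Equation (\ref{eq:dzeta}) also gives $d\zeta_1\wedge d\zeta_2\wedge\lambda=(r^2+(\dot a+a)^2)\,dw_1\wedge dw_2\wedge\lambda$, and hence (\ref{eq:C}).

Finally, the right side of the second identity of (\ref{eq:B}) is
\[
-\ddot\sigma\,(dt\wedge\mu_1+d\phi\wedge\mu_2)=-\ddot\sigma\,dt\wedge dr+\ddot\sigma(\dot a+2a)\,dt\wedge d\phi,
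\]
whereas $d\lambda=-\ddot\sigma\,dt\wedge dr-(\ddot\sigma\dot a+\dot\sigma\ddot a)\,dt\wedge d\phi$. They agree by (\ref{eq:a}).
\end{proof}

\begin{thm}
\label{thm:imm}
There are a positively oriented orthonormal frame $(e_1,e_2,b)$ of $\R^3$, depending on $(t,\phi)$, and a map $X:M\to\R^3$, such that
\begin{equation}
\begin{aligned}
de_1&=\alpha\,e_2-H_-\,dw_1\,b,\\
de_2&=-\alpha\,e_1-H_+\,dw_2\,b,\\
db&=H_-\,dw_1\,e_1+H_+\,dw_2\,e_2,
\end{aligned}
\label{eq:frame}
\end{equation}
\begin{equation}
dX=H_+\,d\zeta_1\,e_1+H_-\,d\zeta_2\,e_2+\lambda\,b. \label{eq:dX}
\end{equation}
They are analytic and unique up to a rigid motion, and $X$ is a local diffeomorphism.
\end{thm}

\begin{proof}
The system (\ref{eq:frame}) is linear with an antisymmetric matrix of coefficients. Its integrability conditions are
\[
d(H_-dw_1)=\alpha\wedge H_+dw_2,\qquad d(H_+dw_2)=-\alpha\wedge H_-dw_1,\qquad d\alpha=-H_+H_-\,dw_1\wedge dw_2 .
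\]
By (\ref{eq:H}), the first two are the real and imaginary parts of the first identity of (\ref{eq:A}), multiplied by $H_+$ and $H_-$ respectively. The third is the second identity of (\ref{eq:A}). As $I\times\R$ is simply connected, there is a unique frame with any given value at $(0,0)$.

By (\ref{eq:H}) and (\ref{eq:frame}), the exterior derivative of the right side of (\ref{eq:dX}) is
\begin{align*}
&H_-\,(d\sigma\wedge d\zeta_1-\alpha\wedge d\zeta_2-\lambda\wedge dw_1)\,e_1
+H_+\,(d\sigma\wedge d\zeta_2+\alpha\wedge d\zeta_1-\lambda\wedge dw_2)\,e_2\\
&\qquad+\big(d\lambda-H_+H_-(dw_1\wedge d\zeta_1+dw_2\wedge d\zeta_2)\big)\,b .
\end{align*}
This vanishes by (\ref{eq:B}). So $X$ exists and is unique up to translation. The form $X^*\Omega$ is given by (\ref{eq:C}), which is nowhere zero by (\ref{eq:signs}). Analyticity follows from that of the coefficients.
\end{proof}

Unless stated otherwise, we take $X=0$ and $(e_1,e_2,b)$ to be the standard basis at the origin of $M$. Then $X$ depends analytically on $(k,\tau,\varepsilon)$ too.

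\section{The magnetic field and the effect on the metric}
\label{sec:field}

We use $X$ to pull back $g$ and $\Omega$ to $M$, keeping the same names, and to regard $b$ as a unit vector field on $M$. From (\ref{eq:dX}),
\begin{equation}
d\zeta(b)=0,\qquad b^\flat=\lambda,\qquad \Omega=H_+H_-\,d\zeta_1\wedge d\zeta_2\wedge\lambda, \label{eq:data}
\end{equation}
and
\begin{equation}
g=\lambda^2+\left(e^{2\sigma}+\varepsilon^2e^{-2\sigma}\right)(d\zeta_1^2+d\zeta_2^2)+2\varepsilon\,(d\zeta_1^2-d\zeta_2^2). \label{eq:g}
\end{equation}
These formulae show the mechanism. Translation in $\phi$ rotates $\zeta$, so it changes the last term of (\ref{eq:g}), but it leaves $b$, $b^\flat$ and $\Omega$ unchanged.

\begin{thm}
\label{thm:field}
The field
\begin{equation}
B=\frac{b}{e^{2\sigma}-\varepsilon^2e^{-2\sigma}}
\end{equation}
is a magnetic field with quasi-symmetry $u=\partial_\phi$ and flux function $\psi=-\frac12|\zeta|^2$. Furthermore,
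\begin{equation}
L_ug=-4\varepsilon\,(d\zeta_1\otimes d\zeta_2+d\zeta_2\otimes d\zeta_1). \label{eq:Lug}
\end{equation}
If $\varepsilon\ne0$ then $L_ug$ is nowhere zero, and no non-zero Killing field commutes with $B$ on any non-empty open set.
\end{thm}

\begin{proof}
Since $B=b/(H_+H_-)$, (\ref{eq:data}) gives $\beta=d\zeta_1\wedge d\zeta_2$, which is closed. We have $L_u\zeta_1=-\zeta_2$ and $L_u\zeta_2=\zeta_1$. So $i_u\beta=d\psi$ and hence $L_u\beta=0$. The function $|B|$ and the coefficients of $b^\flat=\lambda$ in (\ref{eq:lambda}) depend on $t$ only. This proves (\ref{eq:qs}). The first two terms of (\ref{eq:g}) are invariant under $u$ and the last gives (\ref{eq:Lug}). For $\varepsilon\ne0$ this is nowhere zero, because $d\zeta_1$ and $d\zeta_2$ are independent.

Suppose a Killing field $K$ commutes with $B$ on a connected open set. Then it preserves $|B|$ and $b^\flat$ there. As $\dot\sigma\ne0$, the $t$-derivative of $|B|$ is nowhere zero, so $L_Kt=0$. Consequently $K$ also preserves $L_Bt$. From $(L_Bt)\,\Omega=dt\wedge\beta$, $\beta=|w|^2\mu_1\wedge\mu_2$ and (\ref{eq:C}),
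\begin{equation}
L_Bt=-\frac{k^2e^{2t}}{\dot\sigma\ddot\sigma}\ \frac{r}{r^2+(\dot a+a)^2}. \label{eq:Bt}
\end{equation}
This is a function of $(t,r)$ whose $r$-derivative is non-zero on a dense set, so $L_Kr=0$. Thus $K=Fu$ for some function $F$. Then $0=L_K\lambda=\lambda(u)\,dF$ with $\lambda(u)=-\dot\sigma\dot a>0$, so $F$ is constant. Now $0=L_Kg=F\,L_ug$ forces $F=0$ if $\varepsilon\ne0$.
\end{proof}

In vector calculus, $B=\nabla\zeta_1\times\nabla\zeta_2$. Note that $u$ is also a quasi-symmetry of $h(\psi)B$ for any positive function $h$.

\section{Closing the torus}
\label{sec:close}

Put
\begin{equation}
Z=e^{-i\phi}\zeta=ke^t\,(r+ia(t)).
\end{equation}
By (\ref{eq:signs}), $e^ta$ has positive derivative. So $(t,r)\mapsto Z$ is a diffeomorphism onto a horizontal strip in $\C$ containing $0$. In the coordinates $(Z,\phi)$ we have $u=\partial_\phi$ and $\psi=-\frac12|Z|^2$, and the fieldlines are
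\begin{equation}
Z=\mathrm{const}\cdot e^{-i\phi}. \label{eq:lines}
\end{equation}
The magnetic axis is $\Gamma(\phi)=X(0,\phi,0)$. It remains to choose the parameters so that $X$ is periodic in $\phi$ and one-to-one.

Introduce the rotating frame $n_1+in_2=e^{-i\phi}(e_1+ie_2)$. Let $G(\phi)$ be the rigid motion taking the origin to $\Gamma(\phi)$ and the standard basis to $(n_1,n_2,b)$ at $(0,\phi)$. On the axis, (\ref{eq:frame}) and (\ref{eq:dX}) give
\[
\Gamma'=(1-\tau)\,b,\qquad b'=k\varepsilon\sin2\phi\ n_1+k(1+\varepsilon\cos2\phi)\,n_2,\qquad n_1'\cdot n_2=\tau .
\]
So, with respect to the moving frame, $G$ has linear velocity $(0,0,1-\tau)$ and angular velocity
\begin{equation}
\omega(\phi)=(-k,0,\tau)+k\varepsilon\,(-\cos2\phi,\ \sin2\phi,\ 0). \label{eq:omega}
\end{equation}
Let $P=G(\pi)$.

\begin{lem}
\label{lem:close}
Suppose $P$ is a rotation through $2\pi/N$ about a line. Then $X$ has period $N\pi$ in $\phi$. If in addition $\Gamma$ is one-to-one on $\R/N\pi\Z$, then $X$ embeds $D_c\times\R/N\pi\Z$ for all small $c$. Whenever $X$ embeds this set, the image is a quasi-symmetric torus with $N$ field periods, which is exotic if $\varepsilon\ne0$.
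\end{lem}

\begin{proof}
The shift $S:\phi\mapsto\phi+\pi$ changes the signs of $w$ and $\zeta$ and preserves $H_\pm$, $\alpha$ and $\lambda$. So $(X,-e_1,-e_2,b)\circ S$ is another solution of (\ref{eq:frame})--(\ref{eq:dX}). By uniqueness it differs from $(X,e_1,e_2,b)$ by a rigid motion, and evaluation at the origin shows that this motion is $P$. Thus $X\circ S=P\circ X$, and $P^N$ is the identity. A local diffeomorphism that is one-to-one on a compact set is one-to-one on a neighbourhood of it, which gives the embedding. The rest follows from Theorem~\ref{thm:field}, because $S$ preserves $B$, $u$ and $\psi$.
\end{proof}

To apply the lemma we write
\begin{equation}
P(q)=R_\Theta\,q+v,
\end{equation}
where $R_\Theta$ is the rotation through angle $|\Theta|$ about the vector $\Theta$. The map $\Theta\mapsto R_\Theta$ is a local diffeomorphism for $|\Theta|<2\pi$, so in that range $\Theta$ can be continued locally as an analytic function of the parameters. If $0<|\Theta|<2\pi$, then $P$ is a rotation about a line iff $\Theta\cdot v=0$.

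We shall perturb from $\varepsilon=0$. In that case (\ref{eq:frame})--(\ref{eq:dX}) become
\begin{equation}
\begin{gathered}
db=ke^{t+\sigma}(dt\,n_1+d\phi\,n_2),\qquad dn_1\cdot n_2=(1+\dot\sigma)\,d\phi,\\
dX=ke^{t+\sigma}(\mu_1n_1+\mu_2n_2)+\lambda\,b .
\end{gathered}
\label{eq:eps0}
\end{equation}
The coefficients are independent of $\phi$. So $G$ is a one-parameter group of screw motions and $X(t,\phi,r)=G(\phi)X(t,0,r)$.

\section{Quasi-axisymmetric tori}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $\varepsilon=0$ and $k^2+\tau^2<4$ we can take $\Theta=\pi(-k,0,\tau)$. Since $v=\int_0^\pi\Gamma'\,d\phi$ and $\Theta\cdot\Gamma'=\pi\tau(1-\tau)$,
\begin{equation}
\big(|\Theta|,\ \Theta\cdot v\big)=\big(\pi\sqrt{k^2+\tau^2},\ \pi^2\tau(1-\tau)\big).
\end{equation}
At $(k,\tau)=(2/N,0)$ this has value $(2\pi/N,0)$ and derivative $\mathrm{diag}(\pi,\pi^2)$. By the implicit function theorem there are analytic functions $k(\varepsilon)$, $\tau(\varepsilon)$, defined for small $\varepsilon$, for which $P$ is a rotation through $2\pi/N$ about a line.

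For $\varepsilon=0$, $G$ is then the group of rotations about a fixed line, and $\Gamma$ is a circle of radius $N/2$, traversed once. So for some $c>0$, $X$ embeds $D_c\times\R/N\pi\Z$ as an axisymmetric torus. Embeddings of a compact manifold form a $C^1$-open set. Hence the same $c$ works for all small $\varepsilon$, and Lemma~\ref{lem:close} applies.

For $\varepsilon=0$ the $u$-lines are coaxial circles, so they do not link the axis. By continuity the type is $0:1$ throughout the family. Thus $\arg Z$ and $2\phi/N$ are poloidal and toroidal angles, and by (\ref{eq:lines}) the rotational transform is $N/2$, up to a choice of orientation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For $N=2$ the unperturbed parameters are $(k,\tau,\varepsilon)=(1,0,0)$. The solutions of (\ref{eq:sigma})--(\ref{eq:a}) are
\[
\sigma=-t-\log\cosh t,\qquad a=e^{-t}\sinh t ,
\]
and $I=\R$. Let $f=(\cos\phi,\sin\phi,0)$, $f'=\partial_\phi f$ and $\hat z=(0,0,1)$. Substitution shows that, up to a rigid motion, the solution of (\ref{eq:eps0}) is
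\begin{gather*}
n_1=-\tanh t\ f-\sech t\ \hat z,\qquad n_2=f',\qquad b=\sech t\ f-\tanh t\ \hat z,\\
X=r\sech t\ (f-e^t\hat z)-e^{-t}f' .
\end{gather*}
The point $X$ has height $z=-re^t\sech t$ and horizontal part $-e^{-t}(zf+f')$, of length $R=e^{-t}\sqrt{1+z^2}$. So $X$ is a diffeomorphism from $\R\times(\R/2\pi\Z)\times\R$ onto the complement of the vertical axis. Also $Z=-z\cosh t+i\sinh t$, so
\[
1+|Z|^2=(1+z^2)\cosh^2t=\left(\frac{1+R^2+z^2}{2R}\right)^2 .
\]
Thus $|Z|\le c$ is the solid torus $(R-\sqrt{1+c^2})^2+z^2\le c^2$, and the previous proof works for every $c>0$. Every solid torus of revolution with circular cross-section is similar to one of these, and similarities preserve all the properties claimed.
\end{proof}

The unperturbed fieldlines for $N=2$ are the circles of the Hopf fibration. For any parameters, the axis has curvature $k|1+\varepsilon e^{2i\phi}|/(1-\tau)$. To leading order near it, the normal sections of the flux surfaces are ellipses with axes along $e_1$, $e_2$ in the ratio $(1+\varepsilon):(1-\varepsilon)$.

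\section{Quasi-helical tori}
\label{sec:QH}

Now we start from a helical axis that makes exactly one turn per period. The perturbation is then resonant, and it bends the helix into a large ring.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Take $(k,\tau)=(1+\delta)(\sqrt3,-1)$, and use the positively oriented orthonormal basis
\[
E_1=\tfrac12(-1,0,\sqrt3),\qquad E_2=(0,1,0),\qquad E_3=\tfrac12(-\sqrt3,0,-1).
\]
For $\delta=\varepsilon=0$ we have $\omega=2E_3$. The linear part $A(\phi)$ of $G(\phi)$ is the rotation through $2\phi$ about $E_3$, and $\Gamma$ is a helix with $\Gamma'\cdot E_3=-1$. So $P$ is the translation by $v_0=-\pi E_3$. Continue $\Theta$ from the value $0$. By variation of constants, a first-order change $\omega_1(\phi)$ in $\omega$ changes $\Theta$ by $\int_0^\pi A(\phi)\,\omega_1(\phi)\,d\phi$. From (\ref{eq:omega}) and $(1,0,0)=-\frac12E_1-\frac{\sqrt3}2E_3$, we find at $\delta=\varepsilon=0$ that $\partial_\delta\Theta=2\pi E_3$ and
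\[
\partial_\varepsilon\Theta=\sqrt3\int_0^\pi A(\phi)\left(\tfrac12\cos2\phi\,E_1+\sin2\phi\,E_2+\tfrac{\sqrt3}2\cos2\phi\,E_3\right)d\phi=-\frac{\sqrt3\,\pi}{4}E_1 .
\]
Hence $\partial_\delta(\Theta\cdot v)=-2\pi^2$ and $\partial_\varepsilon(\Theta\cdot v)=0$ there. So $\Theta\cdot v=0$ along an analytic curve $\delta=O(\varepsilon^2)$, on which $\Theta=-\frac{\sqrt3\pi}4\varepsilon E_1+O(\varepsilon^2)$. For each large $N$ we can therefore choose $\varepsilon=\varepsilon_N>0$, with $\varepsilon_N\to0$, such that $P$ is a rotation through $2\pi/N$ about a line $\ell_N$.

Next we check that $\Gamma$ is one-to-one. Let $K_N$ be the infinitesimal rotation about $\ell_N$ with angular velocity $\Theta$, whose time-one map is $P$. Since $\Theta\to0$ and $v\to v_0$, $K_N$ tends to the constant field $v_0$, uniformly on bounded sets. The azimuth $\varphi$ about $\ell_N$ satisfies $d\varphi=\frac{2\pi}NK_N^\flat/|K_N|^2$. On the limiting helix $v_0\cdot\Gamma'/|v_0|^2=1/\pi$. So for large $N$, $\varphi$ increases strictly along $\Gamma([0,\pi])$, by $\frac{2\pi}N(1+o(1))$. The increase is congruent to $2\pi/N$ modulo $2\pi$, so it equals $2\pi/N$. Thus the closed curve $\Gamma$ meets each half-plane bounded by $\ell_N$ exactly once, and Lemma~\ref{lem:close} gives an exotic torus.

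To find its type, project $\partial_rX(0,\phi,0)$ along $\Gamma'$ onto the half-plane through $\Gamma(\phi)$, obtaining a non-zero vector $Y(\phi)$. The linking number of nearby $u$-lines with $\Gamma$ is, up to sign, the number of turns that $Y$ makes in these half-planes relative to the direction of $\ell_N$. By symmetry under $P$, each interval of length $\pi$ contributes the same integer. As $N\to\infty$, the half-planes along $\Gamma([0,\pi])$ become orthogonal to $E_3$, the direction of $\ell_N$ tends to $-E_1$, and $Y(\phi)$ tends uniformly to $A(\phi)Y_0$ for some non-zero $Y_0\perp E_3$. This makes one turn. So the linking number is $\pm N$ for large $N$.
\end{proof}

\section{Relation to magnetohydrostatics}

A magnetic field is {\em MHS} if $\curl B\times B=\nabla p$ for some function $p$, that is, $i_B\,dB^\flat=dp$. It is {\em force-free} if $p$ is constant.

\begin{prop}
The fields constructed for Theorem~\ref{thm:main}, with $\varepsilon$ small or $N$ large respectively, are not MHS.
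\end{prop}

\begin{proof}
Suppose $i_B\,dB^\flat=dp$. Then $dL_up=0$, and so $L_up=0$ because the $u$-lines are closed. As in Theorem 9.3 of \cite{BKM}, it follows that $L_B(u\cdot B)=i_uL_BB^\flat=L_u(p+|B|^2)=0$. But $u\cdot B=-\dot\sigma\dot a/(H_+H_-)$ depends on $t$ only, so by (\ref{eq:Bt}) it is constant. By (\ref{eq:sigma})--(\ref{eq:a}), its derivative at $t=0$ vanishes iff
\[
k^2(1-\varepsilon^2)^2=2(1-\tau)^2(1+\varepsilon^2).
\]
This fails near $(k,\tau,\varepsilon)=(2/N,0,0)$ and near $(\sqrt3,-1,0)$.
\end{proof}

Nevertheless, force balance alone does not force a quasi-symmetric field to have a continuous Euclidean symmetry.

\begin{thm}
\label{thm:ff}
Let $\gamma:\R/2\pi\Z\to\C$ be an analytic closed curve parametrised by arclength, which is sufficiently $C^2$-close to $-ie^{i\phi}$ but is not a circle. Then
\begin{equation}
X(s,\chi,\phi)=\big(\gamma(\phi)+se^{i\chi}\gamma'(\phi),\ \log s\big)\in\C\times\R
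\end{equation}
embeds $[1,2]\times[-1,1]\times\R/2\pi\Z$ in $\R^3$. On its image, $B=\partial_s$ is a force-free magnetic field with quasi-symmetry $u=\partial_\phi$ and flux function $\sin\chi$. No non-zero Killing field commutes with $B$ on any non-empty open subset.
\end{thm}

\begin{proof}
Write $\gamma'=e^{i\theta}$. The differential of the first component of $X$ is $e^{i(\theta+\chi)}(\nu_1+i\nu_2)$, where
\[
\nu_1=ds+\cos\chi\,d\phi,\qquad \nu_2=s\,d\chi+(s\theta'-\sin\chi)\,d\phi .
\]
So $g=\nu_1^2+\nu_2^2+s^{-2}ds^2$ and $\Omega=\cos\chi\,d\phi\wedge d\chi\wedge ds$, which is nowhere zero. For $\gamma=-ie^{i\phi}$ the first component is $e^{i\phi}(se^{i\chi}-i)$. Its squared modulus $1+s^2-2s\sin\chi$ is positive and strictly monotone in $\chi$. Hence $X$ is an embedding in that case, and so for all $C^2$-close curves.

We read off
\[
\beta=\cos\chi\,d\phi\wedge d\chi,\qquad B^\flat=(1+s^{-2})\,ds+\cos\chi\,d\phi,\qquad |B|^2=1+s^{-2}.
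\]
Thus $d\beta=0$, the conditions (\ref{eq:qs}) hold, and $i_u\beta=d\sin\chi$. Also $dB^\flat=\tan\chi\ \beta$, which says $\curl B=\tan\chi\ B$.

A Killing field $K$ commuting with $B$ on a connected open set preserves $|B|$ and $\tan\chi$, so $K=Fu$ for some function $F$. Then $0=L_KB^\flat=\cos\chi\,dF$, so $F$ is constant. But $L_ug=s\theta''(d\phi\otimes\nu_2+\nu_2\otimes d\phi)$, and the zeros of $\theta''$ are isolated because $\gamma$ is analytic and not a circle. So $F=0$.
\end{proof}

Here the $u$-lines are closed and $|B|$ varies along every fieldline, but the level sets of the flux function are annuli that reach the boundary of the domain.

\section{Perspectives}

A quasi-symmetry in Euclidean space need not be a Killing field, even for an analytic field with nested flux surfaces and a non-degenerate axis. Is there an example that is MHS as well? That is the conjecture of \cite{GB}, and it remains open. By Theorem~\ref{thm:main}, a proof of the conjecture must use force balance. By Theorem~\ref{thm:ff}, if it is to cover force-free fields then it cannot be local at a regular point of the flux function.

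By (\ref{eq:lines}), all fieldlines in our tori are closed. Are there exotic tori with magnetic shear, or with irrational rotational transform? Our construction cannot produce them, because it uses a complex first integral $\zeta$ whose square is single-valued.

Finally, the local construction works for all $|\varepsilon|<1$, and smallness was used only to close and embed the torus. Closure is a pair of conditions on the linear periodic system with angular velocity (\ref{eq:omega}). It would be useful to follow the solutions numerically to strongly shaped tori, and to see how small the residual force can be made.

\end{document}
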